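# Identifying strongly lensed gravitational wave signals without a simulated background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for strongly lensed gravitational waves (GWs) rank pairs of events by a Bayes factor and compare the best pair with a simulated background. The resulting significance depends on models of the sources and the noise, and is prohibitively expensive to establish at 5σ. We derive false alarm bounds that are computed from the observed catalog alone. They hold for any isotropic source population, for non-Gaussian noise and for imperfect waveforms, provided that the detectors are stationary over known epochs. In a long observing run, they identify lensed pairs as efficiently as the optimal Bayes factor with a perfectly known background. We also construct a statistic with the same guarantee that combines the evidence from all pairs. The false alarm probability at which it detects lensing falls exponentially with the observing time, which is impossible for a search based on the best pair. We prove that the exponent is optimal up to a term proportional to the fraction of lensed events.

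## I. Introduction

The first multiply imaged quasar was recognized because two neighboring sources had spectra too similar to be unrelated [1]. Strong lensing of GWs is expected to be discovered in much the same way. In the geometric optics limit, a galaxy or cluster produces copies of a merger signal that differ only in amplitude, arrival time and a constant phase. Roughly 0.1–1% of detectable mergers should be lensed, but no convincing example has been found so far [2, 3].

Haris et al. [4] showed that the Bayes factor between the lensed and unlensed hypotheses is a prior-weighted overlap of two posteriors. Combined with a time delay factor, it recovered about 80% of their simulated lensed pairs at a false alarm probability of $10^{-5}$ per pair. Later work added the Morse phase, joint parameter estimation, population priors and selection effects [5–7]. The Posterior Overlap 2.0 (PO2.0) statistic [8] includes all of this information and is close to the Neyman–Pearson optimum for one pair [9]. There is thus little room left for a better ranking of pairs.

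Two difficulties remain. The first is calibration. A 5σ background needs about $10^{11}$ simulated pairs for a catalog of 250 events, and three to four orders of magnitude more in the fifth observing run (O5) [10]. Reweighting a simulated foreground avoids this cost, but is valid only if the data follow the assumed population, waveform and noise models [9, 10]. The second difficulty is the trials factor [11]. Time delay priors reduce it [12], yet the forecast efficiency at 5σ drops as low as 0.3% for upgraded detectors [9]. Most lensed pairs then contribute nothing to the significance of a detection.

In this paper we address both difficulties. If events are unrelated, then their data, expressed in a frame fixed to the Earth, could equally well have been recorded at other times. Averaging over those times calibrates any pair statistic. It also allows the evidence from all pairs to be multiplied together, with a normalization that is exact although different pairs share events.

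The ingredients have precedents. Resampling arrival times underlies time slides in GW searches [13], scrambling in cosmic ray astronomy [14], and the Knox–Mantel tests for clustering [15]. Products of factors with conditional mean one are known as test martingales, and have been used to test symmetries [16]. The closest work on combining lensing candidates is the mixture likelihood of Harshe et al., used in Ref. [3] to bound the lensing fraction. It treats pairs as independent and relies on simulated distributions, as does the catalog purity of Refs. [3, 9] for its calibration. To our knowledge, the catalog statistic below and the guarantees on false alarms, efficiency and optimality are new. All our results are analytical.

Section II sets out our assumptions. In Sec. III we construct the tests and bound their false alarm probabilities. Section IV compares their efficiency with that of existing methods and with the best possible test, and Sec. V summarizes. The longer derivations are given in Appendix A.

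## II. A primer on catalogs as point processes

We describe an event by $z=(t,x)$, where $t$ is the arrival time. The *mark* $x$ holds everything else that the analysis uses, expressed in Earth-fixed coordinates. A typical mark is a posterior distribution in which terrestrial longitude replaces right ascension. The same procedure must be used to obtain the marks of all events.

The observing time is divided into *epochs* within which the network is statistically stationary. An epoch can be a union of many segments, such as all times with the same detectors operating at the same sensitivity. The mark includes the label of the epoch, and $\rho(t|x)$ denotes the uniform probability density on that epoch.

A *system* is the set of detected events caused by one merger or by one noise transient. We make two assumptions:

1. Systems form a Poisson process, with a finite mean number of events.
2. The mean number of events in $dz$ has the form

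$$\Lambda(dz)=\rho(t|x)\,dt\,\nu(dx).\tag{2.1}$$

The measure $\nu$ is arbitrary and unknown. It absorbs the source population, selection effects, the noise distribution and all errors in parameter estimation.

Equation (2.1) holds because a stationary, isotropic flux of signals looks the same from the rotating Earth at all times. This includes lensed images, as long as each is detected without reference to its companions. We allow for departures from Eq. (2.1) at the end of Sec. III.

We compare two hypotheses about the whole catalog:

- $\mathcal H_U$: Every system has one event. By the marking theorem [17], the times $t_i$ are then independent given the marks, with densities $\rho(t_i|x_i)$.
- $\mathcal H_L$: Systems have one or two events. The mean number of two-event systems in a symmetric set $S$ of pairs is $\frac12\iint_S w\,d\Lambda\,d\Lambda$, for a symmetric function $w(z,z')$.

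The restriction to two images is used only in calculating efficiencies. Under $\mathcal H_L$, let

$$N_L=\frac12\iint w\,d\Lambda\,d\Lambda,\qquad f(z)=\int w(z,z')\,\Lambda(dz').\tag{2.2}$$

These are the mean number of lensed pairs and the probability that an event at $z$ has a detected companion. If $\bar N$ is the mean number of events, the ratio of the normalized densities of lensed and unrelated pairs is $\bar N^2w/(2N_L)$. Thus $w$ is the exact Bayes factor multiplied by the prior odds $2N_L/\bar N^2$. It is the posterior odds of Ref. [12], which PO2.0 estimates.

We write $\mathbb E$ for an average over catalogs and $\langle F\rangle=(2N_L)^{-1}\iint wF\,d\Lambda\,d\Lambda$ for an average over lensed pairs. In particular, $\int f^2d\Lambda=2N_L\langle f\rangle$. Adding the contributions of unrelated and lensed pairs gives

$$\mathbb E_L\sum_{i<j}F(z_i,z_j)=\frac12\iint(1+w)F\,d\Lambda\,d\Lambda.\tag{2.3}$$

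## III. Significance of lensing candidates from the observed catalog

Let $k(z,z')\ge0$ be any symmetric ranking statistic, and write $k_{ij}=k(z_i,z_j)$. It should approximate $w$, but the results of this section do not require that it does.

To *slide* an event is to redraw its time from $\rho$ while keeping its mark. This changes its delay relative to other events and rotates its sky map about the Earth's axis. The probability that a slid pair reaches a threshold $b$ is

$$q_b(x,x')=\iint dt\,dt'\rho(t|x)\rho(t'|x')\,\mathbf 1\{k((t,x),(t',x'))\ge b\}.\tag{3.1}$$

We define the background of the catalog and the significance of a pair by

$$\mu(b)=\sum_{i<j}q_b(x_i,x_j),\qquad p_{ij}=\mu(k_{ij}),\tag{3.2}$$

and report the pairs with $p_{ij}\le\alpha$. The trials factor is already included.

**Result 1.** *Under $\mathcal H_U$, for every $\nu$ and every $n\ge1$,*

$$P(\text{at least }n\text{ disjoint pairs are reported})\le\frac{\alpha^n}{n!}.\tag{3.3}$$

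*Suppose instead that lensed systems with any number of images are present. Let $\phi(x)$ be the fraction of events with mark $x$ that have a detected companion. Among events with $\phi(x)\le\phi_*<1$, the mean number of unrelated pairs reported is at most $\alpha/(1-\phi_*)^2$.*

To prove Eq. (3.3), fix the marks. The function $\mu$ is then fixed and nonincreasing, so $J=\{b:\mu(b)\le\alpha\}$ is an upper half-line or is empty. Pair $(i,j)$ is reported when $k_{ij}\in J$, which has probability $q_J(x_i,x_j):=\sup_{b\in J}q_b(x_i,x_j)$. Letting $b$ decrease within $J$ gives

$$\sum_{i<j}q_J(x_i,x_j)\le\alpha.\tag{3.4}$$

Disjoint pairs involve independent times. The probability in Eq. (3.3) is therefore at most the sum of $\prod q_J$ over sets of $n$ disjoint pairs, which is at most $(\sum q_J)^n/n!$. The second statement is proved in Appendix A2.

The sum in Eq. (3.2) contains the candidate itself, so $p_{ij}$ cannot fall below the candidate's own $q_b$. As a rough illustration, take a delay of one day in a three-year run, with sky maps that overlap during $5^\circ$ of the Earth's rotation. Then $q_b\sim(2/1100)(5/360)\sim3\times10^{-5}$.

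No test that is valid for every $\nu$ can avoid this floor by more than a constant factor. Consider such a test, with false alarm probability at most $\alpha$. Add two events with marks $x,x'$ to an unlensed catalog, and suppose that the test then fires with probability at least $\beta$ whenever their times give $k\ge b$. Now replace $\nu$ by $\nu+\delta_x+\delta_{x'}$ in $\mathcal H_U$. With probability $e^{-2}$, this adds exactly one event with each mark, at independently slid times. Hence

$$\alpha\ge e^{-2}\beta\,q_b(x,x').\tag{3.5}$$

A model-independent 5σ detection will therefore usually need several pairs.

To combine pairs, we number the events according to their marks, for example by decreasing signal-to-noise ratio. Ties can be broken by appending a random number to each mark. For $j<i$, we slide event $i$ alone:

$$\bar k_{ij}=\int dt\,\rho(t|x_i)\,k((t,x_i),z_j).\tag{3.6}$$

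We assume that these integrals are finite. Our catalog statistic is

$$\boxed{\;\mathcal E=\prod_{i}\frac{1+\sum_{j<i}k_{ij}}{1+\sum_{j<i}\bar k_{ij}}\;}\tag{3.7}$$

Each factor compares how well an event matches the louder events at its actual arrival time with how well it would match them at a random time.

**Result 2.** *Under $\mathcal H_U$, for every $\nu$,*

$$\mathbb E_U\,\mathcal E=1,\qquad P(\mathcal E\ge1/\alpha)\le\alpha.\tag{3.8}$$

Indeed, fix all the marks and the times $t_1,\dots,t_{i-1}$. This determines the first $i-1$ factors and the denominator of factor $i$. By Eq. (3.6), that denominator is the conditional mean of its numerator. Integrating over the times in decreasing order of $i$ therefore replaces each factor by one. Markov's inequality gives the second statement.

Thus $1/\mathcal E$ bounds the false alarm probability at any depth, without extrapolation. Since the proofs of Eqs. (3.3) and (3.8) condition on the marks, the population prior in $k$ may even be fitted to the same marks. An average of $\mathcal E$ over lens models or lensing rates, with weights fixed in advance, also obeys Eq. (3.8).

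The slides require no further parameter estimation. Let $P_i(\lambda,\vartheta)$ be the posterior of event $i$, where $\lambda$ is the longitude and $\vartheta$ denotes the other parameters shared by images. For an isotropic prior $P(\vartheta)/2\pi$, the overlap of Ref. [4] at the delay $\Delta=t_i-t_j$ is

$$2\pi\int d\lambda\,d\vartheta\,\frac{P_i(\lambda,\vartheta)P_j(\lambda+\Omega\Delta,\vartheta)}{P(\vartheta)}=\sum_m e^{\mathrm i m\Omega\Delta}\int d\vartheta\,\frac{a_{im}^*a_{jm}}{P(\vartheta)}.\tag{3.9}$$

Here $\Omega$ is the Earth's angular velocity and $a_{jm}(\vartheta)=\int d\lambda\,P_je^{-\mathrm i m\lambda}$. One Fourier series gives the overlap at all delays, and the same applies to the sky factor of PO2.0.

If $k$ is *defined* by a table in the delay and the sidereal phase, Eqs. (3.1) and (3.6) become finite sums, and discretization can affect only the efficiency. The cost is one table per observed pair, whatever the value of $\alpha$. A simulated background needs about $1/\alpha$ simulated pairs per observed pair.

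Finally, suppose that the true density of $t$ given $x$ is only known to be at most $\gamma\rho(t|x)$, because of drifting sensitivity or slight anisotropy. Each time integral in the proofs grows by at most a factor $\gamma$. Result 1 then holds with $\gamma^2\alpha$ in its bounds. The probability bound in Result 2 holds if $\bar k$ is replaced by $\gamma\bar k$.

## IV. Efficiency of the tests

We now assume $\mathcal H_L$. Our bounds hold for finite catalogs, but are easiest to interpret for a *long run*. By this we mean a stationary stream of systems observed in one epoch $[0,T]$, with $T\to\infty$. The function $w$ is then independent of $T$, and $N_L/T$ tends to the rate $r_L$ of lensed pairs.

Consider first the identification of pairs. With a perfectly known background, a threshold $b$ gives a mean number of false alarms and an efficiency equal to

$$\alpha_0=\frac12\iint q_b\,d\nu\,d\nu,\qquad\eta_0=\langle\mathbf 1\{k\ge b\}\rangle.\tag{4.1}$$

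For $k=w$, this is the optimal receiver operating characteristic that Refs. [4, 8] aim to reach. The mean contribution of two given events to our background is

$$s(x,x')=q_b(x,x')+d(x)+d(x'),\qquad d(x)=\int q_b(x,y)\,\nu(dy).\tag{4.2}$$

Let $s_F=(2\alpha_0)^{-1}\iint q_b\,s\,d\nu\,d\nu$ be its average over false alarms.

**Result 3.** *For any $\delta>0$, let $\eta N_L$ be the mean number of lensed pairs with $p_{ij}\le(1+\delta)\alpha_0$. Then*

$$\eta\ge\eta_0\left[1-\frac{16s_F}{\delta^2\alpha_0}-\frac{2N_L\langle q_b\rangle}{\delta\alpha_0}\right]-\frac{2\langle s\rangle}{\delta\alpha_0}.\tag{4.3}$$

*For $k=w$ and fixed $b>0$ with $\eta_0>0$, all three corrections vanish in a long run.*

At a fixed rate of false alarms, therefore, dispensing with the background model asymptotically costs no efficiency. The proof is in Appendices A3 and A6.

We next turn to the detection of lensing in the catalog. Define

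$$g(w)=\left(1+\frac1w\right)\ln(1+w)-1,\qquad v=\langle\ln^2(1+w)\rangle.\tag{4.4}$$

The function $g$ behaves as $w/2$ for small $w$ and as $\ln w-1$ for large $w$.

**Result 4.** *Suppose that $f\le1/2$ and $v<\infty$. Let $\beta$ denote the probability under $\mathcal H_L$ that a test claims a detection, and let $0<\alpha<1$.*

*(a) For $k=w$, the mean of $\ln\mathcal E$ is at least*

$$M=N_L\left[\langle g\rangle-\langle\ln(1+\bar w)\rangle-4\langle f\rangle\right].\tag{4.5}$$

*If $M>\ln(1/\alpha)$, the test $\mathcal E\ge1/\alpha$ has*

$$\beta\ge1-\frac{12N_L(v+6)}{[M-\ln(1/\alpha)]^2}.\tag{4.6}$$

*(b) Consider any test, even one that is given $\nu$ and $w$. If its false alarm probability is at most $\alpha$ for the unlensed catalog with the same $\Lambda$, then*

$$\beta\ln(1/\alpha)\le N_L\left[\langle g\rangle+6\langle f\rangle\right]+\ln2.\tag{4.7}$$

*(c) Consider a test that claims a detection when some pair crosses a fixed threshold of any pair statistic. If the mean number of unrelated pairs above the threshold is at most $\alpha$, then*

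$$\beta\le\alpha+\sqrt\alpha+\frac{4N_Lv}{\ln^2\alpha}.\tag{4.8}$$

These bounds are derived in Appendices A4 and A5. The term $\langle\ln(1+\bar w)\rangle$ is the price of calibrating on the data, and it vanishes in a long run (Appendix A6). Setting $\alpha=e^{-\kappa T}$ and letting $T\to\infty$, we obtain our main conclusion:

- The statistic $\mathcal E$ has $\beta\to1$ for every positive $\kappa<r_L(\langle g\rangle-4\langle f\rangle)$.
- No test has $\beta\to1$ for any $\kappa>r_L(\langle g\rangle+6\langle f\rangle)$.
- Every search based on the best pair has $\beta\to0$ for all $\kappa>0$. This includes those of Refs. [4, 8], even with exact Bayes factors and a perfectly known background.

Each lensed pair thus contributes on average $\langle g\rangle$ to $\ln(1/\alpha)$, and pairs too weak to be identified contribute as well. The gap between our statistic and the best possible test is at most $10\langle f\rangle$ per lensed pair. We expect this to be small, since $\langle f\rangle$ is the lensed fraction among events that resemble lensed images.

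Published forecasts indicate the size of the gain. Suppose that some threshold admits on average $n_L$ lensed pairs and $\alpha_0$ unrelated pairs. The function $wg(w)=(1+w)\ln(1+w)-w$ is nonnegative and convex. Keeping only the region above the threshold and applying Jensen's inequality gives

$$N_L\langle g\rangle\ge(n_L+\alpha_0)\ln(1+n_L/\alpha_0)-n_L.\tag{4.9}$$

Reference [9] forecasts $n_L$ at 3σ ($\alpha_0=3\times10^{-3}$). In its convention, 5σ means $\alpha=6\times10^{-7}$, or $\ln(1/\alpha)=14.3$. Table I lists the resulting bounds.

The table also shows a cruder test, which requires three disjoint pairs above the 3σ threshold. With the known background assumed in the forecast, Eq. (A1) bounds its false alarm probability by $\alpha_0^3/6=4.5\times10^{-9}$. Its detection probability is at least $1-e^{-n_L}(1+n_L+n_L^2/2)$.

| Three years of observation | $n_L$ [9] | Bound (4.9) | Probability of 5σ, best pair | Probability of 5σ, three pairs |
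|---|---|---|---|---|
| O5, pessimistic | 0.6 | 2.6 | not quoted | 2% |
| O5, realistic | 4 | 24.8 | not quoted | 76% |
| O5, optimistic | 12 | 87.6 | about 63% | 99.9% |
| A♯ upgrade, realistic | 10 | 71.1 | about 63% | 99.7% |

*Table I. Consequences of the forecasts of Ref. [9], treating the forecast pairs as distinct systems. The entries of 63% correspond to its expectation of about one 5σ pair.*

With our calibration, Eq. (3.3) gives 5σ for three disjoint pairs with $p_{ij}\le1.5\times10^{-2}$. The last column therefore carries over if the slide background at this threshold is within a factor of five of the ideal one. We have not checked this condition, or evaluated the corrections in Eq. (4.5), on simulated catalogs.

The rates are also uncertain. The later forecast of Ref. [3] gives a 67% chance of a 3σ pair by the end of O5. This corresponds to $n_L\simeq1.1$, and to 10% in the last column. The gain is large only once a catalog contains several lensed pairs.

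## V. Summary and future work

We have shown that the significance of lensed GW candidates can be bounded from the observed catalog, without models of the sources, the waveforms or the noise distribution. Such models affect only the efficiency. In a long run, the pair test matches the optimal Bayes factor with a known background. The statistic $\mathcal E$ goes beyond any search based on the best pair, and attains the optimal exponent to within $10\langle f\rangle$ per lensed pair.

The guarantees rest on the two assumptions of Sec. II. An application must choose the epochs and bound $\gamma$ from detector data, and marks should omit features that reveal the arrival time within an epoch. Noise transients that cluster in time violate the first assumption, so a high-purity catalog is advisable. Our optimality statement concerns the evidence from repeated signals. Signatures in a single image can add evidence if one is willing to make assumptions about $\nu$.

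There are several natural extensions. First, the corrections in Eqs. (4.3) and (4.5) should be evaluated for realistic duty cycles. Secondly, the numerators of Eq. (3.7) could include terms for triples and quadruples of images, and the proof of Eq. (3.8) would be unchanged. Thirdly, the approximate symmetry under a constant phase shift could be used to lower the floor in Eq. (3.5), at the cost of a waveform assumption.

## Appendix A: Derivation of the bounds

### 1. Properties of Poisson processes

Let $X$ be the Poisson process of systems and $Q(dC)$ its intensity, so that $\int Q(dC)\sum_{z\in C}F(z)=\int F\,d\Lambda$. We use two standard results from Chapters 4 and 18 of Ref. [17]. The Mecke formula states that, for $F\ge0$ and a sum over ordered tuples of distinct systems,

$$\mathbb E\sum F(C_1,\dots,C_n;X)=\int\prod_{a=1}^n Q(dC_a)\;\mathbb E\,F(C_1,\dots,C_n;X+C_1+\dots+C_n).\tag{A1}$$

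The Poincaré inequality states that, for integrable $F$,

$$\operatorname{Var}F(X)\le\int Q(dC)\,\mathbb E\,[F(X+C)-F(X)]^2.\tag{A2}$$

If $U$ is the sum of a symmetric function $H\ge0$ over unordered pairs of distinct systems, expanding $U^2$ and using Eq. (A1) gives

$$\operatorname{Var}U=\frac12\iint H^2\,dQ\,dQ+\int\left(\int H\,dQ\right)^2dQ.\tag{A3}$$

### 2. False alarms when lensed systems are present

The set $J(X)$ of Sec. III depends only on the marks, and it shrinks when events are added. Let $V$ count the reported pairs whose members belong to different systems and have marks in $G=\{x:\phi(x)\le\phi_*\}$.

Apply Eq. (A1) to two systems $C,C'$. For $z\in C$ and $z'\in C'$ we have $J(X+C+C')\subset J(X+x+x')$. Hence

$$\begin{aligned}\mathbb E\,V&\le\frac12\iint_{x,x'\in G}\Lambda(dz)\Lambda(dz')\,P[k(z,z')\in J(X+x+x')]\\&=\frac12\iint_{G\times G}\nu(dx)\nu(dx')\,\mathbb E\,q_{J(X+x+x')}(x,x'),\end{aligned}\tag{A4}$$

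where the second line uses Eq. (2.1).

The marks of one-event systems have intensity $\nu_1=(1-\phi)\nu$, so $\nu\le\nu_1/(1-\phi_*)$ on $G$. We substitute this and use Eq. (A1) in reverse:

$$\mathbb E\,V\le\frac1{(1-\phi_*)^2}\,\mathbb E\sum q_{J(X)}(x_i,x_j).\tag{A5}$$

The sum runs over pairs of one-event systems. It is at most $\alpha$ by Eq. (3.4), which holds for any set of marks. This completes Result 1.

### 3. Efficiency of identifying pairs

By Eq. (A1), $\eta$ is the probability of reporting a lensed pair $(z,z')$ that is added to an independent catalog $X$. If $k(z,z')\ge b$, the pair is reported whenever $\mu(b)\le(1+\delta)\alpha_0$.

Write $\mu(b)=U+Y$, where $U$ contains the pairs formed from two different systems of $X$. Then $\mathbb E\,U=\alpha_0$. The kernel $H$ of $U$ is a sum of at most four values of $q_b$, and $\int H\,dQ$ is a sum of at most two values of $d$. Equation (A3) and the Cauchy–Schwarz inequality give

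$$\operatorname{Var}U\le2\iint q_b^2\,d\nu\,d\nu+2\int d^2\,d\nu\le4\alpha_0s_F,\tag{A6}$$

because $\alpha_0s_F=\frac12\iint q_b^2\,d\nu\,d\nu+\int d^2\,d\nu$.

The remainder $Y\ge0$ contains the lensed pairs of $X$ and all pairs involving $z$ or $z'$. Its mean is $N_L\langle q_b\rangle+s(x,x')$. Chebyshev's and Markov's inequalities give

$$P\left(U>\alpha_0+\tfrac12\delta\alpha_0\right)\le\frac{16s_F}{\delta^2\alpha_0},\qquad P\left(Y>\tfrac12\delta\alpha_0\right)\le\frac{2[N_L\langle q_b\rangle+s(x,x')]}{\delta\alpha_0}.\tag{A7}$$

Integrating over the lensed pairs with $k\ge b$ yields Eq. (4.3).

### 4. Mean and variance of the catalog statistic

We regard $\bar w$ as a symmetric function of a pair, in which the member that comes later in the numbering is slid. The numbering depends only on the marks, so $\bar w$ is a conditional average of $w$ with respect to $\Lambda\times\Lambda$. It follows that

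$$\frac12\iint\bar w\,d\Lambda\,d\Lambda=N_L,\qquad\langle\ln^2(1+\bar w)\rangle\le v.\tag{A8}$$

For the second relation, note that $w\ln^2(1+\bar w)$ and $\bar w\ln^2(1+\bar w)$ have the same integral, and apply Jensen's inequality to the convex function $y\ln^2(1+y)$.

Write $\ln\mathcal E=A_w-A_{\bar w}$, with $A_u=\sum_i\ln(1+\sum_{j<i}u_{ij})$. Since $A_{\bar w}\le\sum_{j<i}\ln(1+\bar w_{ij})$, Eqs. (2.3) and (A8) give

$$\mathbb E_LA_{\bar w}\le N_L+N_L\langle\ln(1+\bar w)\rangle.\tag{A9}$$

To bound $A_w$ from below, define for $a,c\ge0$

$$\psi(a,c)=\ln\frac{(1+a)(1+c)}{1+a+c}\le\frac{ac}{1+a+c}\le\min(ac,a,c).\tag{A10}$$

As a function of $c$, $\psi$ is concave and vanishes at zero, so it is subadditive. Induction on the number of terms then gives

$$\ln\Big(1+\sum_ja_j\Big)\ge\sum_j\ln(1+a_j)-\sum_{j<l}\psi(a_j,a_l).\tag{A11}$$

We apply this to each term of $A_w$. By Eq. (2.3), the first sums have total mean $N_L(\langle g\rangle+1)$. The terms $\psi(w_{ij},w_{il})$ fall into three classes, whose means follow from Eq. (A1):

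1. The three events belong to different systems. Using $\psi\le w_{ij}w_{il}$, the mean is at most $\frac12\int f^2d\Lambda$.
2. Event $i$ is the companion of one of the others, say $j$. Using $\psi\le w_{il}$, the mean is at most $\int f^2d\Lambda$.
3. Events $j$ and $l$ are companions. Using $\psi\le(w_{ij}+w_{il})/2$, the mean is at most $\frac12\int f^2d\Lambda$.

The total is at most $2\int f^2d\Lambda=4N_L\langle f\rangle$. Subtracting this and Eq. (A9) proves Eq. (4.5).

For the variance, let $u$ be $w$ or $\bar w$, and put $\ell=\ln(1+u)$ and $h(z)=\int u(z,z')\Lambda(dz')$. In both cases $\int h\,d\Lambda=2N_L$ and $h\le1$. For $u=\bar w$, the latter follows by splitting the integral according to which event is slid:

$$h(z)\le f(z)+\int dt'\rho(t'|x)f(t',x)\le1.\tag{A12}$$

By subadditivity of $\ln(1+y)$, adding a system $C$ raises $A_u$ by an amount between zero and $\ell_C+\sum_{z\in C}R(z)$. Here $R(z)=\sum_{z_j\in X}\ell(z,z_j)$, and $\ell_C$ is the value of $\ell$ on the pair $C$, or zero for a single event.

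Since $\ell\le u$ and $\ell^2\le u$, and systems have at most two events, we have $\mathbb E\,R\le h$ and $\operatorname{Var}R\le2h$. Thus $\mathbb E\,R^2\le3h$. The increment has at most three terms, so Eqs. (A2) and (A8) give

$$\operatorname{Var}A_u\le3\left[N_L\langle\ell^2\rangle+3\int h\,d\Lambda\right]\le3N_L(v+6).\tag{A13}$$

Hence $\operatorname{Var}\ln\mathcal E\le12N_L(v+6)$, and Chebyshev's inequality gives Eq. (4.6).

### 5. Limits on other tests

Under $\mathcal H_L$, single events have intensity $(1-f)\Lambda$, and the mean number of systems is $\bar N-N_L$. The likelihood ratio of the catalog is therefore

$$\mathcal L=e^{N_L}\sum_{\mathcal M}\ \prod_{(i,j)\in\mathcal M}w_{ij}\prod_{i\text{ unpaired}}(1-f_i),\tag{A14}$$

where $\mathcal M$ runs over all sets of disjoint pairs. Sums of this type also occur in the detection of matchings planted in random graphs [18].

Put $c_{ij}=[(1-f_i)(1-f_j)]^{-1}$. Dropping the requirement that the pairs be disjoint gives

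$$\mathcal L\le e^{N_L}\prod_i(1-f_i)\prod_{i<j}(1+c_{ij}w_{ij}).\tag{A15}$$

We take the logarithm, average with Eq. (2.3), and use three inequalities:

- $\int\ln(1-f)\,d\Lambda\le-2N_L$.
- $(1+w)\ln(1+cw)\le(1+w)\ln(1+w)+(c-1)w$, by concavity in $c$.
- $c_{ij}-1\le(1+2f_i)(1+2f_j)-1\le3(f_i+f_j)$, since $f\le1/2$.

The result is

$$\mathbb E_L\ln\mathcal L\le N_L\left[\langle g\rangle+6\langle f\rangle\right].\tag{A16}$$

The left side is a Kullback–Leibler divergence, which cannot increase when the catalog is reduced to the outcome of a test. If the actual false alarm probability is $\alpha'\le\alpha$, the left side is thus at least

$$\beta\ln\frac\beta{\alpha'}+(1-\beta)\ln\frac{1-\beta}{1-\alpha'}\ge\beta\ln\frac1\alpha-\ln2.\tag{A17}$$

This proves Eq. (4.7).

For a test based on the best pair, let $S$ be the set of pairs above the threshold. The detection probability is at most the mean number of pairs in $S$. Splitting $S$ according to whether $w\le m$, we find

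$$\beta\le\frac12\iint_S(1+w)\,d\Lambda\,d\Lambda\le(1+m)\alpha+N_L\langle\mathbf 1\{w>m\}\rangle.\tag{A18}$$

For $m>1$, the last average is at most $v/\ln^2m$. Choosing $m=\alpha^{-1/2}$ gives Eq. (4.8).

### 6. Long observing runs

Here $\Lambda(dz)=dt\,r(dx)$ for a finite measure $r$, and $w$ depends on the times only through $\Delta=t-t'$. For Result 4, we assume that $f\le1/2$ and $v<\infty$ hold for the unwindowed stream.

A pair integral over $[0,T]^2$, divided by $T$, is an integral over $\Delta$ with weight $\max(0,1-|\Delta|/T)$. By monotone convergence, $N_L/T$, $\alpha_0/T$, $\eta_0$, $\langle g\rangle$ and $v$ tend to their stationary values. The window can only reduce $f$, so the upper limit of $\langle f\rangle$ is at most its stationary value. This suffices for both Eq. (4.5) and Eq. (4.7).

Let $W(x,x')=\int w\,d\Delta$. Since $\iint W\,dr\,dr=2r_L$, this is finite for almost every lensed pair. For $k=w$, Markov's inequality gives

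$$\bar w\le\frac WT,\qquad q_b\le\min\left(1,\frac W{bT}\right),\qquad d\le\frac1b.\tag{A19}$$

Thus $s$ is bounded, and $\langle q_b\rangle\to0$ by dominated convergence. Both $\alpha_0$ and $N_L$ grow in proportion to $T$, so the corrections in Eq. (4.3) vanish.

Finally, $\ln(1+\bar w)$ tends to zero in probability over lensed pairs, and its second moment is bounded by Eq. (A8). Its mean therefore tends to zero, as used in Sec. IV.

## References

[1] D. Walsh, R. F. Carswell and R. J. Weymann, Nature **279**, 381 (1979).

[2] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2512.16347.

[3] A. Barsode, K. N. Maity and P. Ajith, arXiv:2607.08466. The likelihood of Harshe et al. (2026) is given there as Eq. (3.2).

[4] K. Haris, A. K. Mehta, S. Kumar, T. Venumadhav and P. Ajith, arXiv:1807.07062.

[5] L. Dai, B. Zackay, T. Venumadhav, J. Roulet and M. Zaldarriaga, arXiv:2007.12709.

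[6] X. Liu, I. Magaña Hernandez and J. Creighton, Astrophys. J. **908**, 97 (2021); J. Janquart et al., arXiv:2105.04536.

[7] R. K. L. Lo and I. Magaña Hernandez, Phys. Rev. D **107**, 123015 (2023).

[8] A. Barsode, S. Goyal and P. Ajith, arXiv:2412.01278.

[9] A. Barsode, K. N. Maity and P. Ajith, arXiv:2510.23238.

[10] A. Barsode, arXiv:2605.10333.

[11] M. Çalışkan, J. M. Ezquiaga, O. A. Hannuksela and D. E. Holz, arXiv:2201.04619.

[12] O. A. Hannuksela et al., arXiv:2510.15463; see also A. R. A. C. Wierda et al., Astrophys. J. **921**, 154 (2021).

[13] M. Was et al., Class. Quantum Grav. **27**, 015005 (2010).

[14] D. E. Alexandreas et al., Nucl. Instrum. Methods A **328**, 570 (1993).

[15] E. G. Knox, Appl. Stat. **13**, 25 (1964); N. Mantel, Cancer Res. **27**, 209 (1967).

[16] A. Ramdas, P. Grünwald, V. Vovk and G. Shafer, Stat. Sci. **38**, 576 (2023). For a discussion in physics, see G. Grosso, S. Rodriguez-Benitez and L. Lyons, arXiv:2611.34888.

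[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[18] T. L. H. Wee and C. Mao, arXiv:2512.14567.
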